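\documentclass{amsart}

\usepackage{amssymb}

\title[Moving solitons in cold relativistic plasmas]{On the existence of moving electromagnetic solitons in cold relativistic plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\begin{document}

\begin{abstract}
We consider circularly polarized solitary waves of the one-dimensional Euler--Maxwell equations of a cold relativistic plasma. Moving waves of this kind have been computed numerically since 1979. Their profiles are homoclinic orbits to a saddle-center, so they are only expected for special frequencies. We prove that a soliton with speed $0<V<1$ exists if and only if $V^2>\rho/(1-\rho+\rho^2)$, where $\rho$ is the ratio of the electron mass to the ion mass. Moreover, for all such speeds outside a discrete set, there are infinitely many solitons with any prescribed positive number of nodes. The existence statements follow from a theorem on reversible Hamiltonian systems in $\R^4$ which requires no estimate of the splitting of separatrices. This theorem also gives traveling waves of the one-dimensional Landau--Pekar equations.
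\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An intense light pulse in a plasma pushes electrons aside and makes the remaining ones heavier. Both effects lower the local plasma frequency, and the pulse may become trapped in the cavity that it creates. The resulting structures are called relativistic electromagnetic solitons. In the cold fluid model, moving solitons with circular polarization were found numerically by Kozlov, Litvak and Suvorov \cite{KLS}, by Kaw, Sen and Katsouleas \cite{KSK}, and by Farina and Bulanov \cite{FB1}, see also the survey \cite{FB3}. They are classified by the number of nodes of the vector potential. Approximate models predict that they cease to exist below a speed of the order of the square root of the electron-ion mass ratio \cite{KLS,FB2}.

For standing waves and immobile ions the equations are integrable and the solitons are explicit \cite{Esi}. A moving pulse, however, excites Langmuir oscillations, and it is localized only if its wake cancels exactly. In dynamical terms, the one-dimensional stable and unstable manifolds of a saddle-center have to meet inside a three-dimensional energy level. This point of view was developed by S\'anchez-Arriaga, Siminos and Lefebvre \cite{SSL,SS}. They also argued, on geometric and numerical grounds, against an earlier suggestion that moving solitons without nodes exist for a continuum of frequencies. To our knowledge, the existence of a moving soliton had not been proved for any speed.

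In this article we determine exactly which subluminal speeds occur. Solitons exist at every speed above an explicit threshold, and there are none, of any amplitude, at or below it. For all speeds above the threshold outside a discrete set, we find infinitely many solitons with each positive number of nodes, and we exclude a continuum of nodeless solitons near the cutoff frequency.

Near the cutoff the equilibrium is close to a $0^2i\omega$ resonance, where the splitting of separatrices is exponentially small, see Lombardi \cite{Lom}. Calvo and Akylas \cite{CA} used formal exponential asymptotics to show how the wakes of several humps can cancel in problems of this type. Mielke, Holmes and O'Reilly \cite{MHO} obtained cascades of homoclinics with several humps by unfolding a given homoclinic to a saddle-center in a generic way, see also \cite{Cha}. We use the same cancellation mechanism, but we have neither a homoclinic to start from nor an asymptotic formula for the splitting. We distinguish two cases instead. If the separatrices coincide for all frequencies near the cutoff, then they are solitons themselves. Otherwise we show that the phase of the wake turns infinitely many times as the frequency varies, however small the wake is, and reversibility produces homoclinics with any number $n\geq 2$ of humps. One step relies on the fact that an unbounded twist turns a real-analytic arc into a spiral. This argument goes back to Conley \cite{Con}, and de Paulo and Salom\~ao \cite[Lemma 5.1]{PS} use it for homoclinics to Lyapunoff orbits, together with the same distinction between coinciding and non-coinciding manifolds. Finally, we rule out the first case for most speeds by analytic continuation to the speed of light, where the equations become those of a moving polaron.

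\section{Main results}

Let $\rho\in[0,1]$ be the ratio of the electron mass to the ion mass. The value $\rho=0$ corresponds to immobile ions. Denote time and position by $T$ and $X$, and normalize the speed of light and the electron plasma frequency to $1$. The unknowns are the transverse vector potential $A\in\C$, the electrostatic potential $\phi$, and the densities $n_\mp$ and longitudinal momenta $p_\mp$ of electrons and ions. With the Lorentz factors
$$
\gamma_-=\sqrt{1+p_-^2+|A|^2},\qquad \gamma_+=\sqrt{1+p_+^2+\rho^2|A|^2},
$$
the cold Euler--Maxwell equations are
\begin{equation}\label{EM}
\left\{\begin{aligned}
&A_{XX}-A_{TT}=(n_-/\gamma_-+\rho\, n_+/\gamma_+)A,\qquad \phi_{XX}=n_--n_+,\\
&\partial_Tp_-=\partial_X(\phi-\gamma_-),\qquad \partial_Tp_+=-\partial_X(\rho\phi+\gamma_+),\\
&\partial_Tn_\pm+\partial_X(n_\pm p_\pm/\gamma_\pm)=0,
\end{aligned}\right.
\end{equation}
see \cite{FB3}.

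\begin{definition}
A soliton with speed $V\in(0,1)$ and frequency $\omega\geq0$ is a smooth solution of \eqref{EM} such that:
\begin{itemize}
\item[(i)] $A=a(t)e^{i\omega(VX-T)}$ with $a\not\equiv0$, where $t=X-VT$, and $\phi,n_\pm,p_\pm$ depend only on $t$.
\item[(ii)] The functions $a,\phi,n_\pm-1,p_\pm$ and their first derivatives tend to $0$ exponentially as $|t|\to\infty$.
\end{itemize}
The zeros of $a$ are called nodes.
\end{definition}

The profile $a$ may be complex, so the form of the phase in (i) is no restriction. Define the critical speed and the cutoff frequency by
$$
V_c:=\sqrt{\frac{\rho}{1-\rho+\rho^2}},\qquad \omega_c:=\sqrt{\frac{1+\rho}{1-V^2}}.
$$
Our main result is the following.

\begin{theo}\label{main}
Let $\rho\in[0,1]$ and $V\in(0,1)$. Then \eqref{EM} admits a soliton with speed $V$ if and only if $V>V_c$. In that case there is a sequence of solitons with speed $V$ whose frequencies increase to $\omega_c$ and whose amplitudes tend to $0$.

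Moreover, there is a set $\mathcal E_\rho\subset(V_c,1)$, with no accumulation point in $(V_c,1]$, so that the following holds for every $V\in(V_c,1)\setminus\mathcal E_\rho$.
\begin{itemize}
\item[(i)] For each $k\geq1$, the sequence can be chosen to consist of solitons with exactly $k$ nodes.
\item[(ii)] For some $\epsilon>0$, the frequencies in $(\omega_c-\epsilon,\omega_c)$ of solitons with speed $V$ and no nodes form a discrete, possibly empty, subset of this interval.
\end{itemize}
\end{theo}

In particular, a plasma with immobile ions carries solitons of every speed $0<V<1$. We do not know whether $\mathcal E_\rho$ is empty. The solitons that we construct have small amplitude, and we make no claim about their stability or about the large amplitude branches computed in \cite{KSK,FB1}.

The existence part is a consequence of a general statement. Let $W(x,u)$ be real-analytic near the origin of $\R^2$, even in $x$, and of the form
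\begin{equation}\label{W}
W(x,u)=-\frac{\kappa^2}{2}u^2+\beta ux^2-\alpha x^4+O\big((|u|+x^2)^3\big),\qquad \kappa>0.
\end{equation}
For $\lambda>0$ consider the system
\begin{equation}\label{sys}
\ddot x=\lambda^2x-W_x,\qquad \ddot u=W_u,
\end{equation}
with energy
$$
H=\frac12(\dot x^2-\lambda^2x^2)-\frac12\dot u^2+W(x,u).
$$
It is invariant under $x\mapsto-x$ and under reversal of time. The origin is a saddle-center with eigenvalues $\pm\lambda$ and $\pm i\kappa$. We assume the focusing condition
\begin{equation}\label{focus}
c^2:=\frac{\beta^2}{\kappa^2}-2\alpha>0,
\end{equation}
and we take $c>0$.

We use the unstable manifold theorem in the following standard form, see \cite{Har,CFL}. Suppose that an equilibrium of a real-analytic vector field has a simple positive eigenvalue, and that all other eigenvalues have non-positive real part. Then the non-constant solutions which tend to it exponentially as $t\to-\infty$ form two orbits tangent to the corresponding eigenvector, and these depend analytically on parameters. If no eigenvalue has positive real part, there are no such solutions. We denote by $\Gamma$ the orbit of \eqref{sys} which leaves the origin into $\{x>0\}$.

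\begin{definition}
A homoclinic with $n$ humps is a non-zero solution of \eqref{sys} which tends to the origin exponentially as $|t|\to\infty$ and along which $x$ has exactly $n-1$ zeros.
\end{definition}

Up to the sign of $x$, every homoclinic coincides with $\Gamma$.

\begin{theo}\label{ode}
Assume \eqref{W} and \eqref{focus}. Then there exist $\lambda_0>0$ and a real-analytic function $d:(0,\lambda_0)\to\R$ with the following properties.
\begin{itemize}
\item[(i)] For $\lambda<\lambda_0$, the function $x$ has a first critical point along $\Gamma$, and $d(\lambda)$ is a positive multiple of the value of $\dot u$ there. A homoclinic with one hump exists if and only if $d(\lambda)=0$.
\item[(ii)] If $d\not\equiv0$, then for every $n\geq2$ there are arbitrarily small $\lambda>0$ for which \eqref{sys} admits a homoclinic with $n$ humps.
\end{itemize}
These homoclinics satisfy $|x|\leq2\lambda/c$ and $u=O(\lambda^2)$. If $W$ depends analytically on a parameter in a compact interval $I$ on which the hypotheses hold, then $\lambda_0$ can be chosen uniformly and $d$ is real-analytic on $(0,\lambda_0)\times I$.
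\end{theo}

Thus homoclinics exist for arbitrarily small $\lambda$, whether or not $d$ vanishes identically. Theorem \ref{ode} is proved in Sections \ref{sec_maps} to \ref{sec_odd}. We first derive its consequences, including Theorem \ref{main}.

\section{Applications}

\subsection{One-dimensional polarons}

The one-dimensional Landau--Pekar equations
\begin{equation}\label{LP}
i\psi_T=-\psi_{XX}-U\psi,\qquad U_{TT}+U=|\psi|^2
\end{equation}
describe an electron coupled to optical phonons, see \cite{FG}. Let $W=-\frac12u^2+\frac12ux^2$, which satisfies \eqref{W} and \eqref{focus}. Then \eqref{sys} becomes
\begin{equation}\label{pol}
\ddot x=(\lambda^2-u)x,\qquad \ddot u+u=\tfrac12x^2.
\end{equation}
For every $v>0$, a solution of \eqref{pol} gives the traveling wave of \eqref{LP}
$$
\psi=\frac{e^{i(vX/2+(\lambda^2/v^2-v^2/4)T)}}{\sqrt2\,v}\,x\Big(\frac{X-vT}{v}\Big),\qquad U=\frac1{v^2}\,u\Big(\frac{X-vT}{v}\Big).
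$$

\begin{prop}\label{prop_pol}
For the system \eqref{pol}, the function $d$ does not vanish identically.
\end{prop}

\begin{proof}
We continue the first critical point of $x$ up to $\lambda=\infty$. Replacing $(x(t),u(t))$ by $\lambda^2(x(\lambda t),u(\lambda t))$ and putting $\nu=\lambda^{-2}$, we obtain
$$
\ddot x=(1-u)x,\qquad \ddot u+\nu u=\tfrac12x^2.
$$
The orbit $\Gamma$ of this system is defined for all $\nu\geq0$, and along it
$$
\dot x^2-x^2+ux^2=\dot u^2+\nu u^2.
$$
Hence $y:=\dot x/x$ satisfies $y(-\infty)=1$ and
\begin{equation}\label{ric}
\dot y=1-u-y^2=-\frac{\dot u^2+\nu u^2}{x^2}\leq0.
\end{equation}

We claim that $y$ has a zero. Otherwise $0<y\leq1$, so $x$ is increasing and grows at most exponentially. Since the equation for $u$ is linear, the solution is then global. Multiply this equation by $\chi(s)=\sin\pi(s-t)$ and integrate over $[t,t+1]$. Using the Cauchy--Schwarz inequality, \eqref{ric} and $x(t+1)\leq e\,x(t)$, we find a constant $C_\nu$ so that
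$$
\frac{x(t)^2}{\pi}\leq\int_t^{t+1}(\nu\chi u-\dot\chi\dot u)\,ds\leq C_\nu\,x(t)\big(y(t)-y(t+1)\big)^{1/2}.
$$
Since $y$ converges, $x(t)\to0$ as $t\to+\infty$. This contradiction proves the claim.

If $\dot y$ vanished at the first zero of $y$, then \eqref{ric} would give $u=1$, $\dot u=0$ and $\nu=0$. But for $\nu=0$ we have $\dot u(t)=\frac12\int_{-\infty}^tx^2\,ds>0$. So the first zero of $y$ is always simple. The value $D(\nu)$ of $\dot u$ at this zero is therefore continuous on $[0,\infty)$ and real-analytic on $(0,\infty)$, and $D(0)>0$. It follows that the zeros of $D$ are isolated. By Theorem \ref{ode}(i), $d(\lambda)=0$ only if $D(\lambda^{-2})=0$.
\end{proof}

Together with Theorem \ref{ode}, this gives the following result.

\begin{theo}
For every $v>0$ and every $k\geq1$, the equations \eqref{LP} admit infinitely many exponentially localized traveling waves with velocity $v$, with distinct frequencies, whose profile $|\psi|$ has exactly $k$ zeros.
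\end{theo}

In dimension three, Feliciangeli, Rademacher and Seiringer \cite[Conjecture 4.1]{FRS} conjectured that radiation prevents traveling waves. The analogous statement is thus false in dimension one, where only one pair of wave numbers is resonant.

\subsection{Solitons above the critical speed}\label{sec_plasma}

We recall the reduction of \eqref{EM} to ordinary differential equations \cite{KLS,FB3}. Put $\delta:=1-V^2$. For a soliton, the fluid equations integrate to
$$
\gamma_\pm-Vp_\pm=\psi_\pm,\qquad n_\pm R_\pm=V\gamma_\pm,
$$
where $\psi_-:=1+\phi$, $\psi_+:=1-\rho\phi$ and $R_\pm:=V\gamma_\pm-p_\pm$. The first identity shows that $\psi_\pm>0$. By the second one $R_\pm$ never vanishes, so it is positive. Since $\psi_\pm^2-R_\pm^2=\delta(\gamma_\pm^2-p_\pm^2)$, we have
\begin{equation}\label{R}
R_-=\sqrt{\psi_-^2-\delta(1+|a|^2)},\qquad R_+=\sqrt{\psi_+^2-\delta(1+\rho^2|a|^2)}.
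\end{equation}
The wave equation becomes $\delta(\ddot a+\omega^2a)=V(1/R_-+\rho/R_+)a$. The real and imaginary parts of $a$ solve the same real linear equation and their Wronskian vanishes at infinity. Hence we may assume that $a$ is real. Define
$$
G(\phi,a):=V(R_--V)+\frac V\rho(R_+-V).
$$
The last term equals $V(\rho\phi^2-2\phi-\delta\rho a^2)/(R_++V)$, which also makes sense for $\rho=0$. Since $\gamma_\pm=(\psi_\pm-VR_\pm)/\delta$, the field equations take the form
\begin{equation}\label{red}
\delta\ddot\phi=G_\phi,\qquad \delta^2(\ddot a+\omega^2a)=-G_a.
\end{equation}
Conversely, a small non-zero solution of \eqref{red} which decays exponentially defines a soliton, with $p_\pm=(V\psi_\pm-R_\pm)/\delta$ and $n_\pm=V\gamma_\pm/R_\pm$.

Near $\phi=a=0$, the function $G$ is real-analytic in $(\phi,a^2,V)$ for $V>0$, and it vanishes identically at $V=1$. Thus $G/\delta$ is real-analytic as well. Expanding the square roots gives
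$$
\frac G\delta=-\frac{1+\rho}2a^2-\frac{1+\rho}{2V^2}\phi^2+\frac{1-\rho^2}{2V^2}\phi a^2-\frac{\delta(1+\rho^3)}{8V^2}a^4+O\big((|\phi|+a^2)^3\big).
$$
Set $\phi=\delta u$, $a=\sqrt\delta\,x$ and
$$
W(x,u):=\frac1{\delta^2}\Big(\frac G\delta+\frac{1+\rho}2a^2\Big).
$$
Then \eqref{red} is exactly \eqref{sys}, with $\lambda^2=\omega_c^2-\omega^2$, and \eqref{W} holds with
$$
\kappa^2=\frac{1+\rho}{V^2},\qquad\beta=\frac{1-\rho^2}{2V^2},\qquad\alpha=\frac{\delta(1+\rho^3)}{8V^2}.
$$
The function $W$ extends analytically across $V=1$, and the remainder in \eqref{W} vanishes there. Finally,
\begin{equation}\label{cV}
\frac{\beta^2}{\kappa^2}-2\alpha=\frac{1+\rho^3}{4V^2}\,(V^2-V_c^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} for $V>V_c$]
By \eqref{cV}, Theorem \ref{ode} applies for every $V\in(V_c,1]$. Whether or not $d(\cdot,V)$ vanishes identically, it gives homoclinics for a sequence $\lambda\to0$. For $V<1$ these are the required solitons.

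Let $\mathcal E_\rho$ be the set of $V\in(V_c,1)$ with $d(\cdot,V)\equiv0$. Outside $\mathcal E_\rho$, statement (i) follows from Theorem \ref{ode}(ii), and statement (ii) follows from Theorem \ref{ode}(i) and the analyticity of $d$. It remains to show that $\mathcal E_\rho$ meets each interval $I=[V_1,1]$, with $V_1>V_c$, in a finite set.

Note that $\rho<1$, since $V_c<1$. At $V=1$ we have $W=-\frac12\kappa^2u^2+\beta ux^2$ with $\beta>0$. Multiplying $t$ by $\kappa$ and $(x,u)$ by $2\beta/\kappa^2$ turns this system into \eqref{pol} with parameter $\lambda/\kappa$. By Proposition \ref{prop_pol} there is $\lambda_1$, smaller than the constant $\lambda_0$ associated to $I$, such that $d(\lambda_1,1)\neq0$. The real-analytic function $d(\lambda_1,\cdot)$ has finitely many zeros in $I$, and these include $\mathcal E_\rho\cap I$.
\end{proof}

\subsection{Absence of slow solitons}

Formula \eqref{cV} only concerns small amplitudes. The next proposition shows that the same threshold governs all amplitudes, and so provides the remaining part of Theorem \ref{main}.

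\begin{prop}
There is no soliton with speed $V\in(0,1)$ satisfying $V\leq V_c$.
\end{prop}

\begin{proof}
The assumption means that $\rho>0$ and $V^2(1-\rho)^2\leq\rho\delta$. Suppose that a soliton exists. Then $\omega<\omega_c$, since otherwise all eigenvalues of \eqref{red} at the origin lie on the imaginary axis. Conservation of energy gives
$$
\frac\delta2\dot\phi^2-\frac{\delta^2}2\dot a^2=G+\frac{\delta^2\omega^2}2a^2.
$$
Put
$$
M:=1+\frac1\rho,\qquad P:=R_-+\frac{R_+}\rho>0,\qquad L:=V^2M-\frac{\delta(1+\rho)}2a^2.
$$
Since $G=VP-V^2M$ and $\delta\omega^2<1+\rho$, we obtain
\begin{equation}\label{top}
VP\geq L\quad\mbox{at a maximum point of }a^2.
\end{equation}

Let $m_-=\sqrt{1+a^2}$ and $m_+=\sqrt{\rho^{-2}+a^2}$. By \eqref{R}, the vectors $(R_-,\sqrt\delta\,m_-)$ and $(R_+/\rho,\sqrt\delta\,m_+)$ have lengths $\psi_-$ and $\psi_+/\rho$, whose sum is $M$. The triangle inequality gives $P^2\leq M^2-\delta(m_-+m_+)^2$. Using the identity
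$$
M^2+M(1+\rho)a^2-(m_-+m_+)^2=\frac{(m_--\rho m_+)^2}{\rho},
$$
we deduce that
$$
L^2-V^2P^2\geq\delta\left[\frac{\delta(1+\rho)^2}4a^4-\frac{V^2}\rho(m_--\rho m_+)^2\right].
$$
Now $m_--\rho m_+=(1-\rho^2)a^2/(m_-+\rho m_+)$, so the bracket equals
$$
(1+\rho)^2a^4\left[\frac\delta4-\frac{V^2(1-\rho)^2}{\rho\,(m_-+\rho m_+)^2}\right].
$$
This is positive when $a\neq0$, because then $m_-+\rho m_+>2$. Hence $|L|>VP$ wherever $a\neq0$. In particular $L$ never vanishes along the soliton, and so it is positive. Thus $L>VP$ wherever $a\neq0$, which contradicts \eqref{top}.
\end{proof}

\section{The transition maps}\label{sec_maps}

We start the proof of Theorem \ref{ode}. From now on $\lambda>0$ is sufficiently small, and $C$ denotes positive constants which depend only on $W$. All constants are uniform in compact families of functions $W$.

The equation $W_u=0$ has an even real-analytic solution $u_*(x)=\beta x^2/\kappa^2+O(x^4)$. By Taylor's formula,
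$$
2W(x,u)=2W(x,u_*(x))-q(x,u)^2,
$$
where $q$ is real-analytic and even in $x$, $q(0,0)=0$ and $q_u(0,0)=\kappa$. Define
$$
Q(x):=\lambda^2x^2-2W(x,u_*(x))=\lambda^2x^2-c^2x^4+O(x^6),\qquad r:=\sqrt{q^2+\dot u^2}.
$$
The equations of motion and the condition $H=0$ become
\begin{equation}\label{eqs}
\ddot u=-qq_u,\qquad \ddot x=\tfrac12Q'(x)+qq_x,\qquad \dot x^2=Q(x)+r^2.
\end{equation}
We measure the fast oscillation by the complex number
$$
\zeta:=\kappa q+i\dot q,\qquad\mbox{where }\dot q=q_u\dot u+q_x\dot x.
$$
The functions $(x,\dot x,\zeta)$ are real-analytic coordinates near the origin, and we work in a fixed small closed ball $\U$ in these coordinates. The symmetry $x\mapsto-x$ preserves $\zeta$, while reversal of time replaces $\zeta$ by $\bar\zeta$. Along solutions,
\begin{equation}\label{zeta}
\dot\zeta=-i\kappa\zeta+iE,
\end{equation}
where
$$
E=(\kappa^2-q_u^2)q+q_x\big(\tfrac12Q'+qq_x\big)+q_{uu}\dot u^2+2q_{ux}\dot u\dot x+q_{xx}\dot x^2.
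$$
Observe that $\kappa^2-q_u^2$ is an analytic function of $(x^2,q)$ vanishing at the origin, that $q_x$ is divisible by $x$, and that
\begin{equation}\label{udot}
\dot u=(\dot q-q_x\dot x)/q_u.
\end{equation}
Therefore $E$ is a finite sum of terms
\begin{equation}\label{terms}
hf_1f_2\quad\mbox{with }f_1,f_2\in\{q,\ \dot q,\ \dot x,\ \lambda x,\ x^2\},
\end{equation}
where $h$ is real-analytic on $\U$ and independent of $\lambda$.

Let $\ell:=\lambda/c$ and consider the region
$$
\D:=\big\{H=0,\ |x|\leq2\ell,\ |\zeta|\leq\lambda^{5/2}\big\}\subset\U.
$$
In $\D$ we have $|\dot x|\leq\lambda|x|+r$, so \eqref{udot} gives
\begin{equation}\label{rz}
r\leq C(|\zeta|+\lambda x^2),\qquad|\zeta|\leq C(r+\lambda x^2).
\end{equation}
In particular $r\leq C\lambda^{5/2}$. Moreover, $r^2=\dot x^2-Q\leq\dot x^2+Cx^4$. Writing $\sigma:=|\dot x|+\lambda|x|$, we conclude that
\begin{equation}\label{sigma}
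|\zeta|\leq C\sigma,\qquad\sigma\leq C\lambda^2,\qquad|E|\leq C\sigma^2\qquad\mbox{in }\D.
\end{equation}
Since $Q(2\ell)\leq-\lambda^4/C$ and $Q\geq-r^2\geq-C\lambda^5$ in $\D$, no point of $\D$ has $|x|=2\ell$. So a solution can leave $\D$ only through $|\zeta|=\lambda^{5/2}$. From the expansion of $Q$ and the bound $qq_x=O(\lambda^{7/2})$ we also obtain the following facts in $\D$.
\begin{itemize}
\item[(a)] If $0\leq x\leq\frac45\ell$, then $Q\geq\frac14\lambda^2x^2$, and hence $|\dot x|\geq\frac12\lambda x$.
\item[(b)] If $\frac45\ell\leq x\leq2\ell$, then $Q'(x)\leq-\lambda^3/C$ and $\ddot x\leq-\lambda^3/C$.
\item[(c)] On $[0,\frac12\ell]$ the function $\sqrt Q$ is increasing, with derivative at most $C\lambda$.
\end{itemize}

A point of $\D$ with $x=0$ will be called a \emph{node}. At a node $r$ is a function of $\zeta$ and $\dot x=\pm r$. So a node is determined by $\zeta$ and the sign of $\dot x$, and $\zeta=0$ only at the origin.

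A point of $\D$ with $x>0$ and $\dot x=0$ will be called a \emph{crest}. By (a), a crest has $x>\frac45\ell$. On $\{\dot x=0\}$, the function $r^2=q^2+\dot q^2/q_u^2$ has derivatives $O(\lambda^5)$ in $x$ and $O(\lambda^{5/2})$ in $\zeta$. By (b), the equation $Q+r^2=0$ thus determines exactly one crest for each $|\zeta|\leq\lambda^{5/2}$. Its height $x$ is real-analytic in $(\lambda,\zeta)$ and
\begin{equation}\label{height}
|\partial x/\partial\zeta|\leq C\lambda^{-1/2}.
\end{equation}
We label nodes and crests by their values of $\zeta$. Let $\Delta:=\{|\zeta|\leq\frac12\lambda^{5/2}\}$.

\begin{lem}\label{arcs}
There is a constant $C_0$ so that the following holds.
\begin{itemize}
\item[(i)] Along $\Gamma$, the function $x$ increases until a crest $b=b(\lambda)$ is reached, and $|\zeta|\leq C\lambda x^2$ on this arc.
\item[(ii)] Along the solution starting at a node $z\in\Delta\setminus\{0\}$ with $\dot x>0$, the function $x$ increases until a crest is reached.
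\item[(iii)] Along the solution starting at a crest $w\in\Delta\setminus\{\bar b\}$, the function $x$ decreases until a non-zero node is reached.
\end{itemize}
These arcs lie in $\D$, and $|\zeta|$ varies by at most $C_0\lambda^3$ on each of them. The time that each of them spends in $\{x\geq\frac12\ell\}$ lies between $1/(C\lambda)$ and $C/\lambda$.
\end{lem}

\begin{proof}
Consider any arc in $\D\cap\{x\geq0\}$ on which $x$ is monotone. By (a), (b) and $|\dot x|\leq C\lambda^2$, it spends time at most $C/\lambda$ in $\{x\geq\frac12\ell\}$. Elsewhere $\sigma\leq3|\dot x|$. Hence $\int\sigma\,dt\leq C\lambda$, and \eqref{sigma} gives $\int|E|\,dt\leq C_0\lambda^3$. By \eqref{zeta}, this bounds the variation of $|\zeta|$. Consequently, the solutions in the statement stay in $\D$ as long as $x$ is monotone and non-negative.

On an increasing arc, (a) shows that $x$ reaches $\frac45\ell$ in finite time, and then (b) shows that $\dot x$ vanishes. This gives the crests in (i) and (ii). Starting from a crest, (b) and (a) show that $x$ decreases, and that it either vanishes in finite time or tends to $0$ exponentially. In the first case the node is not the origin, which is an equilibrium. In the second case $|\zeta|$ has a limit, and this limit is $0$ because $|\zeta|\leq C\sigma$ is integrable.

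Now take a monotone arc on which $\zeta\to0$ as $x\to0$. For $x\leq\frac45\ell$ we have $|E|\leq C\dot x^2\leq C(\lambda x+|\zeta|)|\dot x|$, by \eqref{rz}. Using $x$ as the independent variable,
$$
\frac{d|\zeta|}{dx}\leq C(\lambda x+|\zeta|),
$$
and so $|\zeta|\leq C\lambda x^2$. For $x\geq\frac45\ell$ the same inequality follows from $|\zeta|\leq C_0\lambda^3$. This completes (i). It also shows that, in the second case above, the whole solution decays exponentially. It is then the time reversal of $\Gamma$, and $w=\bar b$. This proves (iii).

The lower bound on the time follows from $|\dot x|\leq C\lambda^2$, since each arc crosses the interval $\frac12\ell\leq x\leq\frac45\ell$.
\end{proof}

Lemma \ref{arcs} defines two transition maps $\Phi,\Psi:\Delta\to\C$, which depend on $\lambda$:
\begin{itemize}
\item $\Phi(z)$ is the crest reached from the node $z\neq0$, and $\Phi(0):=b$.
\item $\Psi(w)$ is the node reached from the crest $w\neq\bar b$, and $\Psi(\bar b):=0$. For $w\neq\bar b$ we denote the duration of this arc by $\tau(w)$.
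\end{itemize}
Reversal of time gives
\begin{equation}\label{rev}
\Psi\big(\overline{\Phi(z)}\big)=\bar z,\qquad\Phi\big(\overline{\Psi(w)}\big)=\bar w,
\end{equation}
whenever all points involved lie in $\Delta$. This includes the cases $z=0$ and $w=\bar b$.

We have $\ddot x\neq0$ at crests and $\dot x\neq0$ at non-zero nodes. Hence $b$ is real-analytic in $\lambda$ and in any further parameter of $W$, the map $\Phi$ is real-analytic in $(\lambda,z)$ for $z\neq0$, and $\Psi$ and $\tau$ are real-analytic in $(\lambda,w)$ for $w\neq\bar b$. Define
$$
d(\lambda):=\im b(\lambda).
$$
At a crest $\im\zeta=q_u\dot u$, with $q_u>0$. Moreover, $\Gamma$ is a homoclinic with one hump if and only if $b=\bar b$. This proves Theorem \ref{ode}(i) and the statement on parameters.

\section{Rotation along a descending arc}\label{sec_twist}

We now show that $\Psi$ is close to a rotation by the angle $-\kappa\tau$. The error is small relative to $|w-\bar b|$, uniformly in $\tau$. For this reason we never need to know the size of $d$.

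\begin{lem}\label{twist}
For all $w\in\Delta\setminus\{\bar b\}$,
\begin{equation}\label{down}
\Psi(w)=e^{-i\kappa\tau(w)}(w-\bar b)\big(1+O(\lambda)\big),
\end{equation}
uniformly in $w$. Moreover, $\tau(w)\to\infty$ if $\lambda\to0$, and also if $(\lambda,w)\to(\lambda_*,\overline{b(\lambda_*)})$ with $\lambda_*>0$.
\end{lem}

\begin{proof}
The first limit follows from Lemma \ref{arcs}. The second one follows from continuous dependence on initial data, since $x$ never vanishes after the crest $\bar b$.

To prove \eqref{down}, we compare on $[0,\tau]$, where $\tau=\tau(w)$, the solutions which start at time $0$ at the crests $w$ and $\bar b$. Quantities referring to the second solution carry a tilde. Put
$$
\xi:=x-\tilde x,\qquad m:=|\dot\xi|+\lambda|\xi|,\qquad Z:=\zeta-\tilde\zeta,\qquad B:=\max_{[0,\tau]}|Z|.
$$
Each factor $f_j$ in \eqref{terms} is bounded by $C\sigma$, and its values on the two solutions differ by at most $C(m+|Z|)$. The values of $h$ differ by at most $C(m/\lambda+|Z|)$. Since $\sigma,\tilde\sigma\leq C\lambda^2$, it follows that
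\begin{equation}\label{dE}
|E-\tilde E|\leq C(\sigma+\tilde\sigma)(m+|Z|).
\end{equation}
In \eqref{udot} we have $q_x=O(\lambda)$ and $\dot q,\dot x=O(\lambda^2)$. Therefore
\begin{equation}\label{dr}
|r-\tilde r|\leq|q-\tilde q|+|\dot u-\dot{\tilde u}|\leq C(|Z|+\lambda m).
\end{equation}

We claim that
\begin{equation}\label{m}
m(t)\leq CBe^{\lambda t/4},\qquad0\leq t\leq\tau.
\end{equation}
At $t=0$ we have $\dot\xi=0$, so \eqref{height} gives $m(0)\leq C\lambda^{1/2}B$. The second equation in \eqref{eqs} gives $|\ddot\xi|\leq C\lambda^2|\xi|+C\lambda|Z|$, and hence $\dot m\leq C\lambda(m+B)$ almost everywhere. By Lemma \ref{arcs}, there is $t_1\leq C/\lambda$ so that $x,\tilde x\leq\frac12\ell$ for $t_1\leq t\leq\tau$. Gronwall's inequality proves \eqref{m} for $t\leq t_1$.

For $t\geq t_1$ we use the energy. Both solutions satisfy $\dot x=-F(x,r)$, where $F(x,r)=\sqrt{Q(x)+r^2}$. By (c), $F$ is non-decreasing and $C\lambda$-Lipschitz in $x$. It is also $1$-Lipschitz in $r$. Thus, almost everywhere,
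$$
\frac d{dt}|\xi|\leq|r-\tilde r|,\qquad|\dot\xi|\leq C\lambda|\xi|+|r-\tilde r|.
$$
The second inequality and \eqref{dr} give $m\leq C(\lambda|\xi|+B)$. The first one then gives $\frac d{dt}|\xi|\leq CB+C\lambda^2|\xi|$. We obtain $\lambda|\xi(t)|\leq CB(1+\lambda t)e^{C\lambda^2t}$, and \eqref{m} follows for small $\lambda$.

By (a) and Lemma \ref{arcs},
\begin{equation}\label{decay}
x(t),\ \tilde x(t)\leq C\lambda e^{-\lambda t/2},\qquad0\leq t\leq\tau.
\end{equation}
Since $\sigma=-\dot x+\lambda x$, integration by parts yields
$$
\int_0^\tau\sigma e^{\lambda t/4}dt\leq x(0)+\frac{5\lambda}4\int_0^\tau xe^{\lambda t/4}dt\leq C\lambda,
$$
and the same holds for $\tilde\sigma$. From \eqref{zeta}, \eqref{dE} and \eqref{m} we conclude that
$$
|e^{i\kappa t}Z(t)-Z(0)|\leq C\lambda B,\qquad0\leq t\leq\tau.
$$
In particular $B\leq2|Z(0)|=2|w-\bar b|$.

Finally, $\Psi(w)=Z(\tau)+\tilde\zeta(\tau)$ and $\tilde x(\tau)=|\xi(\tau)|$. By Lemma \ref{arcs}(i), \eqref{m} and \eqref{decay},
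$$
|\tilde\zeta(\tau)|\leq C\lambda\tilde x(\tau)^2\leq Cm(\tau)\tilde x(\tau)\leq C\lambda B.
$$
This proves \eqref{down}.
\end{proof}

Combining \eqref{down} with \eqref{rev} we obtain, for $0<|z|\leq\frac14\lambda^{5/2}$,
\begin{equation}\label{up}
\Phi(z)-b=e^{-i\kappa\tau'}z\big(1+O(\lambda)\big),\qquad\tau'=\tau\big(\overline{\Phi(z)}\big).
\end{equation}
Formulas \eqref{down} and \eqref{up} show that $\Psi$ and $\Phi$ are also continuous, jointly with $\lambda$, at $w=\bar b$ and at $z=0$.

\section{Homoclinics with an even number of humps}\label{sec_even}

Fix an integer $N\geq3$ and define
$$
z_0:=0,\qquad w_k:=\Phi(z_{k-1}),\qquad z_k:=\Psi(w_k),\qquad1\leq k\leq N.
$$
By Lemma \ref{arcs}, $|w_k|,|z_k|\leq2kC_0\lambda^3$. Choose $\lambda_N\in(0,\lambda_0)$ so that $2NC_0\lambda^3<\frac14\lambda^{5/2}$ for all $\lambda<\lambda_N$. Then $w_k$ and $z_k$ are well-defined continuous functions on $(0,\lambda_N)$. In what follows all parameters lie in this interval.

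Because of the symmetry $x\mapsto-x$, the numbers $w_1=b,z_1,w_2,\ldots$ are the values of $\zeta$ at the successive extrema and zeros of $x$ along $\Gamma$, until some $z_k$ vanishes. We say that $\lambda$ has \emph{period} $n$ if $n$ is the least positive index with $z_n(\lambda)=0$. In this case $\Gamma$ is a homoclinic with $n$ humps. It lies in $\D$, so it satisfies the bounds stated in Theorem \ref{ode}. Both sequences are then $n$-periodic, and $z_k=0$ if and only if $n$ divides $k$. We call $\lambda$ an \emph{isolated} parameter of period $n$ if, in addition, it is an isolated zero of $z_n$.

\begin{lem}\label{sym}
Let $1\leq n\leq N$. If $n=2j$, then $z_n=0$ if and only if $z_j$ is real. If $n=2j-1$, then $z_n=0$ if and only if $w_j$ is real. Whenever $z_n=0$, we have $w_{n+1-k}=\bar w_k$ for $1\leq k\leq n$.
\end{lem}

\begin{proof}
Write $y_{2k}=z_k$ and $y_{2k-1}=w_k$. By \eqref{rev}, the sequence $y_k^*:=\bar y_{2n-k}$, $0\leq k\leq2n$, satisfies the same recursion as $y_k$. If $z_n=0$, then both sequences start at $0$. So they coincide, and in particular $y_n$ is real. Conversely, if $y_n$ is real, then they coincide from the index $n$ on, and $z_n=y_{2n}=\bar y_0=0$.
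\end{proof}

\begin{prop}\label{two}
Assume that $d\not\equiv0$ and let $0<\eta<\lambda_N$. Then there is an open interval $J\subset(0,\eta)$ on which $d$ does not vanish, and there are points $\mu<\mu_*$ in $J$ so that:
\begin{itemize}
\item[(i)] $\mu_*$ is an isolated parameter of period $2$.
\item[(ii)] $\im w_2/d>0$ at $\mu$.
\end{itemize}
\end{prop}

\begin{proof}
If $d$ has no zero in $(0,\eta)$, let $\lambda_*=0$. Otherwise let $\lambda_*$ be one of these zeros, which is isolated because $d$ is real-analytic. Choose an open interval $J\subset(0,\eta)$ with left end point $\lambda_*$ on which $d\neq0$. In both cases, Lemma \ref{twist} shows that $\tau(b)\to\infty$ as $\lambda\to\lambda_*^+$, and that
$$
z_1=2id\,e^{-i\kappa\tau(b)}\big(1+O(\lambda)\big)\quad\mbox{on }J.
$$
So $z_1$ does not vanish on $J$, and a continuous argument of $z_1$ tends to $-\infty$ at $\lambda_*$. The real-analytic function $\im z_1$ therefore has infinitely many zeros in $J$, all of them isolated. By Lemma \ref{sym}, any of them can be taken as $\mu_*$.

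The function $\theta:=\kappa(\tau(b)+\tau(\bar w_2))$ is continuous on $J$ and tends to $+\infty$ at $\lambda_*$. By \eqref{up},
$$
\frac{\im w_2}{d}=1+2\cos\theta+O(\lambda).
$$
It suffices to take $\mu<\mu_*$ with $\cos\theta(\mu)=1$.
\end{proof}

The next proposition uses the spiral argument of \cite{Con} and \cite[Lemma 5.1]{PS}, here applied to an arc parametrized by $\lambda$.

\begin{prop}\label{double}
Let $2n\leq N$. Every isolated parameter of period $n$ is a limit of isolated parameters of period $2n$.
\end{prop}

\begin{proof}
Let $\lambda_*$ be the given parameter. Near $\lambda_*$ none of $z_1,\ldots,z_{n-1}$ vanishes, so $w_n-\bar b$ is real-analytic. It has an isolated zero at $\lambda_*$. Hence
$$
w_n-\bar b=(\lambda-\lambda_*)^kg(\lambda)
$$
for some $k\geq1$ and some continuous function $g$ with $g(\lambda_*)\neq0$. In particular, the argument of $w_n-\bar b$ converges as $\lambda\to\lambda_*^+$. By Lemma \ref{twist}, the argument of $z_n$ tends to $-\infty$.

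On a small interval to the right of $\lambda_*$, the function $\im z_n$ is thus real-analytic and has a sequence of isolated zeros converging to $\lambda_*$. By Lemma \ref{sym}, these are isolated zeros of $z_{2n}$. Their period divides $2n$ and exceeds $n$, so it equals $2n$.
\end{proof}

\section{Homoclinics with an odd number of humps}\label{sec_odd}

Odd periods cannot be reached by doubling. We find them by an interlacing argument, of the kind used for Sturm sequences.

\begin{prop}\label{odd}
Let $J$ and $\mu<\mu_*$ be as in Proposition \ref{two}. For every odd $n$ with $3\leq n\leq N$, the interval $(\mu,\mu_*)$ contains an isolated parameter of period $n$.
\end{prop}

\begin{proof}
The functions $e_k:=\im w_k/d$ are continuous on $J$, and $e_1\equiv1$. At $\mu_*$ the sequence $w_k$ alternates between $b$ and $\bar b$, so
\begin{equation}\label{alt}
e_k(\mu_*)=(-1)^{k-1}.
\end{equation}
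We claim that $e_j$ has a zero in $(\mu,\mu_*)$ for each $j\geq2$ with $2j-1\leq N$, and that the largest such zeros $\mu_j$ satisfy $\mu_2<\mu_3<\cdots$.

The point $\mu_2$ exists because $e_2(\mu)>0>e_2(\mu_*)$. Suppose that $\mu_2<\cdots<\mu_j$ have been found and that $2j+1\leq N$. The function $e_{j-1}$ has no zero in $[\mu_j,\mu_*]$, so by \eqref{alt} it has the sign $(-1)^j$ there. At $\mu_j$ the number $w_j$ is real. Lemma \ref{sym} then gives $z_{2j-1}=0$ and $w_{j+1}=\bar w_{j-1}$. Hence
$$
e_{j+1}(\mu_j)=-e_{j-1}(\mu_j)
$$
has the sign $(-1)^{j+1}$, whereas $e_{j+1}(\mu_*)=(-1)^j$. So $e_{j+1}$ vanishes somewhere in $(\mu_j,\mu_*)$, and the claim follows by induction.

The period of $\mu_j$ divides $2j-1$, so it has the form $2k-1$ with $k\leq j$. By Lemma \ref{sym}, $e_k(\mu_j)=0$. Since $e_1\equiv1$ and $\mu_k<\mu_j$ for $2\leq k<j$, this forces $k=j$. In particular, $z_1,\ldots,z_{j-1}$ do not vanish at $\mu_j$, and $e_j$ is real-analytic near this point. It has no zero in $(\mu_j,\mu_*)$. Therefore $\mu_j$ is an isolated zero of $e_j$, and hence of $z_{2j-1}$.
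\end{proof}

We can now finish the proof of Theorem \ref{ode}(ii). Given $n\geq2$, take $N=n+1$ and any $\eta\in(0,\lambda_N)$. Write $n=2^kn_0$, where either $n_0=2$ or $n_0\geq3$ is odd. By Proposition \ref{two} or Proposition \ref{odd}, the interval $(0,\eta)$ contains an isolated parameter of period $n_0$. Applying Proposition \ref{double} $k$ times, we obtain a parameter of period $n$ in the same interval. Since $\eta$ is arbitrarily small, this completes the proofs of Theorems \ref{ode} and \ref{main}.

\end{document}
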